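\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{ThmX}{Theorem}
\renewcommand{\theThmX}{\Alph{ThmX}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\si}{\sigma}
\newcommand{\cov}{\vartriangleleft}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\hgt}{ht}

\title[Shellability of two amplituhedron face posets]{Shellability of the face posets of the orthogonal momentum amplituhedron and the $m=2$ amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $O_k$ be the set of fixed point-free involutions in $S_{2k}$ that come from orthogonal Grassmannian forests, with the order induced by the uncrossing order. \L ukowski, Moerman, and Stalknecht proposed these forests as the faces of the orthogonal momentum amplituhedron, and found that they have the Euler characteristic of a ball. We prove that $O_k$ is graded and that, with a minimum adjoined, it is thin and dual CL-shellable. Hence it is Eulerian, and it is the face poset of a regular CW ball of dimension $2k-3$. We also prove that the face poset of the $m=2$ amplituhedron, which Lam showed to be Eulerian, is CL-shellable.

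\bigskip

\noindent \textbf{Keywords:} amplituhedron, uncrossing order, positroid, graded poset, CL-shellability, regular CW complex
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The cells of the totally nonnegative Grassmannian form a graded poset, which Williams~\cite{Williams} proved to be thin and EL-shellable once a minimum is adjoined. It is therefore the face poset of a regular CW ball, and Galashin, Karp, and Lam~\cite{GKL} later showed that the cells themselves form such a ball. The cells of the totally nonnegative orthogonal Grassmannian are indexed by fixed point-free involutions, and their closure order is the uncrossing order~\cite{GP}. Lam~\cite{Lam1} proved that this order is Eulerian and conjectured that it is shellable, which was confirmed by Hersh and Kenyon~\cite{HK}.

Amplituhedra are images of these spaces under positive linear maps, and less is known about their face posets. Karp and Machacek~\cite{KM} proved that the face poset of the $m=1$ amplituhedron is EL-shellable. Here we settle the question of shellability for two further families.

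The first is the orthogonal momentum amplituhedron~\cite{HKZ,HKWZ}, which describes the tree amplitudes of ABJM theory. Consider a convex $2k$-gon, where $k \geq 2$. An \emph{orthogonal Grassmannian forest}, or just a \emph{forest}, is an acyclic graph drawn without crossings in the polygon. It has one leaf at the midpoint of each side, and its other vertices are interior points of even degree at least $4$. A \emph{strand} is a path between two leaves that enters and leaves every interior vertex along opposite edges. The strands match the sides in pairs, so a forest gives a fixed point-free involution in $S_{2k}$. Let $O_k$ be the set of involutions obtained in this way, with the order induced by the uncrossing order (Definition~\ref{order}).

On the basis of computations for small $k$, \L ukowski, Moerman, and Stalknecht~\cite{LMS} identified the boundary strata of the orthogonal momentum amplituhedron with these forests. They enumerated the forests by dimension, obtained the Euler characteristic $1$, and took this as an indication that the space is a ball. As far as we know, it has remained open whether $O_k$ is the face poset of any ball, and even whether it is Eulerian when a minimum is adjoined.

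For a poset $P$, let $\wh{P}$ denote $P$ with a new minimum $\hat0$. The following is our main result.

\begin{Thm} \label{MT}
For all $k \geq 2$, the poset $O_k$ is graded of rank $2k-3$. If $\si$ comes from the forest $F$, then its rank is
\[
\rho(\si)=\sum_{v}(\deg v-3),
\]
where $v$ runs over the interior vertices of $F$. Moreover, $\wh{O}_k$ is thin and dual CL-shellable.
\end{Thm}

By results of Bj\"orner (Theorem~\ref{CW}), this has the following consequence.

\begin{Cor} \label{ball}
The poset $\wh{O}_k$ is Eulerian. It is the face poset of a regular CW ball of dimension $2k-3$ whose boundary is a shellable CW sphere.
\end{Cor}

Theorem~\ref{MT} cannot be obtained by restricting the shelling of Hersh and Kenyon, since a cover in $O_k$ need not be a cover in the uncrossing order. For example, the uncrossing order in $S_8$ has rank $6$, whereas $O_4$, which has the same maximum and the same minimal elements, has rank $5$.

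\medskip

The second family is the $m=2$ amplituhedron $A_{n,k,2}$, where $1 \leq k \leq n-2$. Its faces were predicted by \L ukowski~\cite{Lukowski} and determined by Lam~\cite{Lam2}. They form the poset $P_{n,k}$ of rank $2$ positroids on $[n]$ with at least $n-k$ parallel classes. Lam proved that $\wh{P}_{n,k}$ is Eulerian, and we strengthen this as follows.

\begin{Thm} \label{m2}
For all $1 \leq k \leq n-2$, the poset $\wh{P}_{n,k}$ is thin and CL-shellable. In particular, it is the face poset of a regular CW ball of dimension $2k$.
\end{Thm}

When $k=n-2$, this is a case of Williams' theorem. For general $k$, her theorem covers the intervals of $P_{n,k}$, but not the intervals of $\wh{P}_{n,k}$ that contain $\hat0$. These are the ones that describe the boundaries of the faces.

Both theorems are about posets, and we do not claim that the closed strata of the amplituhedra are themselves balls. For $A_{n,k,2}$, that statement is conjectured in \cite[Section~4]{Lam2}, and Theorem~\ref{m2} shows that a regular CW ball with the required incidences exists. For recent progress on the geometric side, see \cite{KPS} for $m=2$ and \cite{Lam3} for $m=4$.

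\medskip

Section~\ref{notation} contains the definitions and the known results that we use. Theorem~\ref{MT} is proved in Section~\ref{proof}, and Theorem~\ref{m2} in Section~\ref{CL}.

\section{Notation and preliminaries} \label{notation}

All posets to be shelled are finite, and $x \cov y$ means that $y$ covers $x$. A poset is \emph{graded of rank $r$} if all its maximal chains have length $r$. A graded poset is \emph{thin} if each interval of length $2$ has exactly four elements. It is \emph{Eulerian} if each interval with more than one element has equally many elements of even and odd rank, and \emph{shellable} if its order complex is shellable. The \emph{atoms} are the elements that cover the minimum $\hat0$, and the \emph{coatoms} are those covered by the maximum $\hat1$.

We work with CL-shellability only through the following notion of Bj\"orner and Wachs.

\begin{Defn} \label{RCO}
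Let $P$ be a bounded graded poset. If $P$ has rank $1$, then its only coatom forms a \emph{recursive coatom ordering}. In higher rank, a total order on the coatoms is a recursive coatom ordering if the following hold for each coatom $c$.
\begin{enumerate}
\item[(R1)] The interval $[\hat0,c]$ has a recursive coatom ordering that begins with those of its coatoms which are covered by a coatom of $P$ preceding $c$.
\item[(R2)] If $c'$ precedes $c$ and $x \leq c,c'$, then there is a $z$ with $x \leq z \cov c$ which is covered by a coatom preceding $c$.
\end{enumerate}
A \emph{recursive atom ordering} of $P$ is a recursive coatom ordering of its dual.
\end{Defn}

\begin{ThmX}[{\cite[Sections~2 and~3]{BW}}] \label{RAO}
A bounded graded poset is CL-shellable if and only if it has a recursive atom ordering, and dual CL-shellable if and only if it has a recursive coatom ordering. In both cases, it is shellable. Given an EL-labelling, listing the atoms $a$ by increasing label of $\hat0 \cov a$ gives a recursive atom ordering.
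\end{ThmX}

\begin{ThmX}[{\cite[Sections~2--4]{Bjorner}}] \label{CW}
Let $P$ be a bounded graded poset of rank $d+1 \geq 2$ which is thin and shellable. Then $P$ is Eulerian, and it is the face poset of a regular CW ball of dimension $d$, with $\hat0$ as the empty cell. If $P$ is dual CL-shellable, then the boundary of this ball is a shellable CW sphere.
\end{ThmX}

For Coxeter groups, we follow \cite{BB}. The next result is needed only in Section~\ref{CL}.

\begin{ThmX}[{\cite[Section~4]{Dyer}}] \label{Dyer}
Fix a reflection order of a Coxeter group, and give each cover $x \cov y$ in the Bruhat order the label $x^{-1}y$. This is an EL-labelling of every Bruhat interval.
\end{ThmX}

We identify reflections with positive roots. If $\varphi_1,\ldots,\varphi_j$ are linear forms that span the dual of the root space, then ordering the positive roots $\beta$ lexicographically by $(\varphi_1(\beta),\ldots,\varphi_j(\beta))/\hgt(\beta)$ gives a reflection order; see \cite[Section~5.2]{BB}. Here $\hgt(\beta)$ is the sum of the coefficients of the simple roots in $\beta$. Thus, for any linear form $\varphi$, some reflection order begins with the roots on which $\varphi$ is negative.

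\medskip

We now describe the uncrossing order. A \emph{polygon} $\Pi$ will always be convex, with an even number $n \geq 4$ of vertices. We number the vertices $1,\ldots,n$ consecutively, and read these numbers modulo $n$ when necessary. A \emph{matching} is a partition of the sides of $\Pi$ into pairs. Each pair of sides divides the vertices into two arcs. For a matching $\si$ and vertices $x$ and $y$, let $d_\si(x,y)$ be the number of pairs of $\si$ that separate $x$ from $y$.

\begin{Defn} \label{order}
In the \emph{uncrossing order}, $\si \leq \tau$ if and only if $d_\si(x,y) \leq d_\tau(x,y)$ for all vertices $x$ and $y$.
\end{Defn}

This agrees with the order in \cite{GP,HK,Lam1}, which is the one inherited from the positroid cells. Indeed, if $C$ is the cyclic interval of sides between $x$ and $y$, then $C$ has rank $(|C|+d_\si(x,y))/2$ in the positroid with permutation $\si$, and positroids are compared by the ranks of their cyclic intervals~\cite{KLS}.

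\begin{Lemma} \label{metric}
Let $\si$ be a matching, and put $d=d_\si$.
\begin{enumerate}
\item[(i)] The function $d$ satisfies the triangle inequality, $d(x,x+1)=1$, and $d(x,y) \equiv y-x \pmod 2$.
\item[(ii)] If $d(x,y)=0$, then $d(x \pm 1,y)=d(x,y \pm 1)=1$.
\item[(iii)] If $p<q<r<s$, then both $d(p,q)+d(r,s)$ and $d(q,r)+d(p,s)$ are at most $d(p,r)+d(q,s)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The contribution of each pair satisfies the triangle inequality. Moreover, $d(x,y)$ counts the sides between $x$ and $y$ that are not matched with each other. This gives (i), from which (ii) follows. For (iii), consider a single pair. If it separates one of $p,q,r,s$ from the other three, it contributes $1$ to each of the three sums. If it separates two of them from the other two, it contributes $2$ to $d(p,r)+d(q,s)$. Otherwise, it contributes nothing.
\end{proof}

We write $O(\Pi)$ for the poset of matchings that come from forests in $\Pi$, so that $O(\Pi) \cong O_{n/2}$. The \emph{star} is the connected forest with one interior vertex. It matches opposite sides, and its function $d$ is the distance along the boundary of $\Pi$. By Lemma~\ref{metric}(i), its matching is the maximum $\hat1$ of $O(\Pi)$.

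If $n=4$, then $O(\Pi)$ has two more elements, which come from the forests without interior vertices. One has $d(1,3)=0$ and $d(2,4)=2$, and the other has $d(1,3)=2$ and $d(2,4)=0$.

\section{Proof of the main result} \label{proof}

We first show that for $n \geq 6$, the elements below a coatom of $O(\Pi)$ form a product of two smaller posets of the same kind (Lemma~\ref{product}). This gives gradedness and thinness. It also means that a recursive coatom ordering must be constructed for all such products at once.

The coatoms of different factors cannot be interleaved arbitrarily. For instance, a shelling of a square cannot begin with two opposite edges. We therefore divide the coatoms of each factor into early and late ones, and always list all early coatoms before all late ones. Lemma~\ref{restrict} shows that this rule can be maintained in the recursion, and Lemma~\ref{exchange} provides condition (R2).

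\medskip

A diagonal $(x,y)$ of $\Pi$ is \emph{odd} if $y-x$ is odd. Sides are not counted as diagonals. An odd diagonal cuts $\Pi$ into two polygons, its \emph{parts}, each with an even number of vertices. It is \emph{tight} in $\si$ if $d_\si(x,y)=1$. By parity, it is then tight in every matching below $\si$. Two forests in the parts can be \emph{glued} to a forest in $\Pi$, by merging the two edges that end on the diagonal into one edge.

\begin{Lemma} \label{cut}
If $n \geq 6$, then every forest other than the star is, up to isotopy, obtained by gluing two forests along an odd diagonal.
\end{Lemma}

\begin{proof}
Let $F$ be such a forest. It suffices to find a curve between two non-adjacent vertices of $\Pi$ that crosses one edge of $F$ and otherwise avoids $F$. Indeed, exactly one strand crosses such a curve, so there is an odd number of leaves on each side of it. Since $F$ is acyclic, every region of $\Pi-F$ contains a vertex of $\Pi$.

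Suppose that some edge joins two interior vertices. Choose a vertex of $\Pi$ in each of the two regions next to this edge, and connect them across the edge. There are at least three leaves on each side of this curve, as required.

If there is no such edge, then $F$ is disconnected, and it has a component whose leaves are consecutive. The vertices $x$ and $y$ at the ends of this run of sides lie in the same region, and $y-x$ is even. Since $n \geq 6$, some neighbour $y'$ of $y$ is not adjacent to $x$. Go from $x$ towards $y$ within the region, and then to $y'$ across the edge that ends on the side $yy'$.
\end{proof}

\begin{Lemma} \label{product}
Let $J=(x,y)$ be an odd diagonal with parts $\Pi'$ and $\Pi''$. Then gluing gives a poset isomorphism
\[
O(\Pi') \times O(\Pi'') \to \{\si \in O(\Pi) \mid \text{$J$ is tight in $\si$}\}.
\]
If $(\si',\si'')$ is sent to $\si$, then $d_\si$ restricts to $d_{\si'}$ and $d_{\si''}$, and
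\begin{equation} \label{min}
d_\si(u,v)=\min\{d_{\si'}(u,x)+d_{\si''}(x,v),\ d_{\si'}(u,y)+d_{\si''}(y,v)\}
\end{equation}
for all vertices $u$ of $\Pi'$ and $v$ of $\Pi''$.
\end{Lemma}

\begin{proof}
A matching $\si$ in which $J$ is tight has exactly one pair $\{a,b\}$ with $a$ in $\Pi'$ and $b$ in $\Pi''$. Replacing it by $\{a,J\}$ and $\{J,b\}$ gives matchings $\si'$ and $\si''$ of the parts, and this is a bijection.

If $\si'$ and $\si''$ come from forests, then $\si$ comes from the glued forest. Conversely, take a forest for $\si$ and erase the strands with both ends in $\Pi''$. After removing isolated vertices and suppressing those of degree $2$, we have a forest for $\si'$. The same argument applies to $\si''$.

A pair with both sides in $\Pi''$ does not separate any two vertices of $\Pi'$, and $\{a,b\}$ divides the vertices of $\Pi'$ as $\{a,J\}$ does. Hence $d_\si$ restricts to $d_{\si'}$, and similarly to $d_{\si''}$. In \eqref{min}, each pair other than $\{a,b\}$ contributes equally to the left-hand side and to both sums. The pair $\{a,b\}$ separates $x$ from $y$. If it separates $u$ from $v$, it contributes $1$ to both sums, and otherwise it contributes $0$ to one sum and $2$ to the other. This proves \eqref{min}. By these formulas, the bijection and its inverse preserve order.
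\end{proof}

Let $c_J$ be the image of $(\hat1,\hat1)$ in Lemma~\ref{product}. Thus $\si \leq c_J$ if and only if $J$ is tight in $\si$. For $n \geq 6$ and $x$ modulo $n$, let $S_x$ be the odd diagonal that joins $x$ and $x+3$. Two diagonals \emph{cross} if they are distinct and meet in the interior of $\Pi$.

\begin{Prop} \label{graded}
The poset $O(\Pi)$ is graded of rank $n-3$, with the rank function given in Theorem~\ref{MT}. If $n \geq 6$, then $J \mapsto c_J$ is a bijection from the odd diagonals to the coatoms.
\end{Prop}

\begin{proof}
The case $n=4$ is clear, so let $n \geq 6$ and use induction. By Lemma~\ref{cut}, each element other than $\hat1$ lies below some $c_J$. No odd diagonal is tight in $\hat1$, so $c_J<\hat1$. In $c_J$, distinct vertices of a part have positive distance. Hence \eqref{min} shows that no diagonal crossing $J$ is tight in $c_J$, and no diagonal of a part is tight either. The elements $c_J$ are therefore distinct and pairwise incomparable, so they are the coatoms.

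If the parts of $J$ have $n'$ and $n''$ vertices, then $n'+n''=n+2$. By Lemma~\ref{product}, the elements below $c_J$ form a graded poset of rank $(n'-3)+(n''-3)=n-4$. Thus $O(\Pi)$ is graded of rank $n-3$. The rank formula holds for the star, and both of its sides are additive under gluing.
\end{proof}

\begin{Remark}
The same induction shows that the elements covered by the matching of a forest are obtained by the two moves in Figure~\ref{moves}. One either splits a vertex of degree at least $6$ into two adjacent vertices of even degree at least $4$, or uncrosses a vertex of degree $4$ in one of the two possible ways.
\end{Remark}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.6]
  \foreach \a in {0,60,120,180,240,300} \draw (0,0)--(\a:1);
  \fill (0,0) circle (3pt);
  \node at (1.8,0) {$\to$};
  \draw (2.6,0)--(5.6,0);
  \draw (3.1,0.87)--(3.6,0)--(3.1,-0.87);
  \draw (5.1,0.87)--(4.6,0)--(5.1,-0.87);
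  \fill (3.6,0) circle (3pt); \fill (4.6,0) circle (3pt);
  \draw (8.3,-0.7)--(9.7,0.7); \draw (8.3,0.7)--(9.7,-0.7);
  \fill (9,0) circle (3pt);
  \node at (10.6,0) {$\to$};
  \draw (11.5,0.7) .. controls (12.1,0.1) and (12.3,0.1) .. (12.9,0.7);
  \draw (11.5,-0.7) .. controls (12.1,-0.1) and (12.3,-0.1) .. (12.9,-0.7);
\end{tikzpicture}
\end{center}
\caption{Splitting a vertex (left) and uncrossing a vertex (right).} \label{moves}
\end{figure}

Next, we determine how the coatoms meet.

\begin{Lemma} \label{ridges}
Let $n \geq 6$. The elements $z$ covered by $c_J$ are the following.
\begin{enumerate}
\item[(a)] There is one for each odd diagonal $K \neq J$ that does not cross $J$. It lies below $c_J$, $c_K$, and no other coatom. We have $\si \leq z$ if and only if $J$ and $K$ are tight in $\si$.
\item[(b)] There is one for each $x$ such that $J \in \{S_{x-1},S_x\}$. It lies below $c_{S_{x-1}}$, $c_{S_x}$, and no other coatom. We have $\si \leq z$ if and only if $d_\si(x,x+2)=0$.
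\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{product}, $z$ is given by a coatom in one part of $J$ and the maximum in the other.

Suppose that the first part has at least six vertices. Then the coatom corresponds to an odd diagonal $K$ of this part, and the description of the elements below $z$ follows. Distinct vertices of a part have positive distance in $z$, so by \eqref{min}, no diagonal crossing $J$ is tight. Hence only $J$ and $K$ are tight in $z$.

Suppose that the first part is a quadrilateral. Up to reflection, its vertices are $x,\ldots,x+3$, so that $J=S_x$, and the coatom has $d(x,x+2)=0$. This is the only zero distance between distinct vertices of a part. By \eqref{min}, the only tight diagonal crossing $J$ joins $x+2$ and $x-1$, and this is $S_{x-1}$. Finally, $\si \leq z$ if and only if $J$ is tight in $\si$ and $d_\si(x,x+2)=0$. By Lemma~\ref{metric}(ii), the second condition implies the first.
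\end{proof}

\begin{Prop} \label{thin}
The poset $\wh{O}(\Pi)$ is thin.
\end{Prop}

\begin{proof}
This is clear for $n=4$. For $n \geq 6$, Lemma~\ref{ridges} deals with the intervals of length $2$ that contain $\hat1$. Any other one lies in some $[\hat0,c_J]$, which is a product of two factors with a minimum adjoined. An interval of length $2$ in the product is either an interval in one factor or a product of two covers. An element of rank $1$ in the product covers as many elements as its component of rank $1$ does. The claim now follows by induction.
\end{proof}

We now order the coatoms. For $n \geq 6$, we identify them with the odd diagonals, written $(x,y)$ with $1 \leq x<y \leq n$.

\begin{Defn} \label{standard}
Number the vertices of $\Pi$ consecutively, starting anywhere and going in either direction. If $n \geq 6$, call $(x,y)$ \emph{early} if $x$ is odd and \emph{late} if $x$ is even. The \emph{standard order} $\prec$ of the numbering lists the odd diagonals in four consecutive groups:
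\begin{enumerate}
\item[(G1)] $(1,4),(1,6),\ldots,(1,n-2)$;
\item[(G2)] $(n-3,n),(n-5,n),\ldots,(3,n)$;
\item[(G3)] the other early diagonals, by increasing $x$ and then by decreasing $y$;
\item[(G4)] the late diagonals, by decreasing $x$ and then by increasing $y$.
\end{enumerate}
If $n=4$, both orders of the two coatoms are standard. The first coatom is then early, and the second is late.

A set of coatoms is \emph{low} if it is an initial segment of a standard order and contains no late coatom of that order. It is \emph{high} if it is an initial segment of a standard order and contains all early coatoms of that order.
\end{Defn}

For example, when $n=8$, the standard order is
\[
(1,4),(1,6);\quad (5,8),(3,8);\quad (3,6);\quad (4,7),(2,5),(2,7).
\]

\begin{Lemma} \label{restrict}
Let $n \geq 6$, fix a standard order, and let $\Pi'$ be a part of an odd diagonal $J$. Let $A$ be the set of coatoms of $O(\Pi')$ for which the corresponding element $z \cov c_J$ lies below some $c_K$ with $K \prec J$. Then $A$ is low if $J$ is early, and high if $J$ is late.
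\end{Lemma}

\begin{proof}
Suppose first that $\Pi'$ is a quadrilateral with vertices $x,\ldots,x+3$. By Lemma~\ref{ridges}(b), $|A|$ is the number of diagonals among $S_{x-1}$ and $S_{x+1}$ that precede $J=S_x$. For $1 \leq i \leq n-3$, the diagonal $S_i$ is early if and only if $i$ is odd. The remaining diagonals $S_{n-2}$, $S_{n-1}$, and $S_n$ are early, late, and early, respectively. Thus each $S_i$ has a neighbour $S_{i \pm 1}$ of the opposite kind. It follows that $|A| \leq 1$ if $J$ is early, and $|A| \geq 1$ if $J$ is late, as required.

Now let $\Pi'$ have at least six vertices. By Lemma~\ref{ridges}(a), $A$ consists of the odd diagonals of $\Pi'$ that precede $J$. Note that the set of all odd diagonals of $\Pi'$ at one vertex is low, since it is group (G1) of a numbering that starts at this vertex.

\textbf{Case~1: $J=(1,y)$.} If $\Pi'$ has the vertices $1,\ldots,y$, then $A$ consists of its odd diagonals at $1$. For the other part, $A$ is empty.

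\textbf{Case~2: $J=(x,n)$.} If $\Pi'$ has the vertices $x,\ldots,n$, then $A$ consists of its odd diagonals at $n$. For the other part, $A$ consists of its odd diagonals at $1$.

\textbf{Case~3: $J=(x,y)$ with $1<x<y<n$.} If $\Pi'$ has the vertices $x,\ldots,y$, then $A$ is empty when $J$ is early, and contains all odd diagonals of $\Pi'$ when $J$ is late. Otherwise, $\Pi'$ has the vertices $1,\ldots,x,y,\ldots,n$. Renumber them by subtracting the even number $y-x-1$ from $y,\ldots,n$. This preserves their order, their parities, and the first and last vertex. Hence the standard order of $\Pi'$ is the restriction of $\prec$, with the same division into early and late diagonals, and the claim follows.
\end{proof}

\begin{Lemma} \label{exchange}
Let $n \geq 6$ and fix a standard order. If $I \prec J$ are both tight in $\si \in O(\Pi)$, then there are $z$ and $K \prec J$ such that $\si \leq z$, $z \cov c_J$, and $z \cov c_K$.
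\end{Lemma}

\begin{proof}
Put $d=d_\si$. By Lemma~\ref{ridges}, it suffices to find one of the following:
\begin{enumerate}
\item[(a)] a tight odd diagonal $K \prec J$ that does not cross $J$;
\item[(b)] an $x$ with $d(x,x+2)=0$ such that $J$ is the later of $S_{x-1}$ and $S_x$.
\end{enumerate}
If $I$ does not cross $J$, take $K=I$. Otherwise, $\{I,J\}=\{(p,r),(q,s)\}$ with $p<q<r<s$. By Lemma~\ref{metric}(i) and (iii), there are two possibilities:
\begin{align}
&\text{$q-p$ is even, $d(q,r)=d(p,s)=1$, and $d(p,q)\,d(r,s)=0$;} \label{even} \\
&\text{$q-p$ is odd, $d(p,q)=d(r,s)=1$, and $d(q,r)\,d(p,s)=0$.} \label{odd}
\end{align}
Every diagonal $K$ named below is tight by these statements and Lemma~\ref{metric}(ii), and none of them crosses $J$.

\textbf{Case~1: $J=(q,s)$ and \eqref{even} holds.} If $p$ and $q$ were even, we would have $J \prec I$, so both are odd. If $s<n$, then $J$ is in (G3), and we take $K=(p,s)$. So let $s=n$. Then $J$ is in (G2), whence $I$ is in (G1) and $p=1$.

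Suppose that $d(1,q)=0$. If $q>3$, take $K=(1,q-1)$. If $q=3$, then $J=S_n$, and (b) holds with $x=1$.

Suppose instead that $d(r,n)=0$. If $r<n-2$, take $K=(r+1,n)$. If $r=n-2$ and $q<n-3$, take $K=(n-3,n)$. Otherwise, $J=S_{n-3}$ and $I=S_{n-2}$, and (b) holds with $x=n-2$.

\textbf{Case~2: $J=(q,s)$ and \eqref{odd} holds.} Since $I \prec J$, the number $p$ is odd and $q$ is even. Thus $J$ is late, $r$ is even, and $s$ is odd. If $q>p+1$, take the early diagonal $K=(p,q)$. If $s>r+1$, take $K=(r,s)$, which precedes $J$ because $r>q$. So let $q=p+1$ and $s=r+1$.

Suppose that $d(q,r)=0$. If $r>q+2$, take the early diagonal $K=(q+1,r)$. Otherwise, $I=S_{q-1}$ and $J=S_q$, and (b) holds with $x=q$.

Suppose instead that $d(p,s)=0$. Take the early diagonal $K=(p,s+1)$, unless this is the side $(1,n)$. In that case, $I=S_{n-2}$ and $J=S_{n-1}$, and (b) holds with $x=n-1$.

\textbf{Case~3: $J=(p,r)$ and \eqref{even} holds.} If $p$ and $q$ are odd, then $I \prec J$ forces $I$ to be in (G2) and $J$ to be in (G3). Thus $s=n$ and $p>1$, and we take $K=(p,n)$.

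Let $p$ and $q$ be even, so that $J$ is late and $r$ and $s$ are odd. If $r>q+1$, take $K=(q,r)$, which precedes $J$ because $q>p$. If $d(r,s)=0$, take the early diagonal $K=(r,s+1)$. There remains the case $r=q+1$ and $d(p,q)=0$. If $q>p+2$, take the early diagonal $K=(p+1,q)$. Otherwise, $J=S_p$, and since $S_{p-1}$ is early, (b) holds with $x=p$.

\textbf{Case~4: $J=(p,r)$ and \eqref{odd} holds.} Since $I \prec J$, the number $p$ is even and $q$ is odd. Thus $J$ is late, $r$ is odd, and $s$ is even. If $q>p+1$, take $K=(p,q)$, which precedes $J$ because $q<r$. If $s>r+1$, take the early diagonal $K=(r,s)$. So let $q=p+1$ and $s=r+1$.

Suppose that $d(q,r)=0$. If $r>q+2$, take the early diagonal $K=(q,r-1)$. Otherwise, $J=S_{q-1}$ and $I=S_q$, and (b) holds with $x=q$.

Suppose instead that $d(p,s)=0$. Take the early diagonal $K=(p-1,s)$, unless this is the side $(1,n)$. In that case, $J=S_{n-1}$ and $I=S_n$, and (b) holds with $x=n$.
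\end{proof}

The next proposition is the statement that we prove by induction. A coatom of a product of posets with maxima differs from $\hat1$ in exactly one component, and we identify it with that component.

\begin{Prop} \label{shell}
Let $X=O(\Pi_1) \times \cdots \times O(\Pi_t)$, where $t \geq 1$, and let $A_i$ be a set of coatoms of $O(\Pi_i)$. If all $A_i$ are low, or all $A_i$ are high, then $\wh{X}$ has a recursive coatom ordering that begins with $A_1 \cup \cdots \cup A_t$.
\end{Prop}

\begin{proof}
We use induction on the rank of $X$. In rank $1$, there is a single quadrilateral, and both orders of its coatoms are recursive. Let the rank be at least $2$.

For each $i$, choose a standard order with respect to which $A_i$ is low or high, as assumed. In the low case, list first the elements of the sets $A_i$, then the remaining early coatoms, and then the late ones. In the high case, list first the early coatoms, then the remaining elements of the sets $A_i$, and then the rest. Within each of the three stages, take the factors one at a time, each in its standard order. The resulting order begins with $A_1 \cup \cdots \cup A_t$, restricts to the chosen standard orders, and has all early coatoms before all late ones. Let $c$ be a coatom, say of the $i$th factor.

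We first check (R1). We have $[\hat0,c] \cong \wh{Y}$, where $Y$ is obtained from $X$ by omitting the $i$th factor if $\Pi_i$ is a quadrilateral, and otherwise by replacing it with two factors as in Lemma~\ref{product}. Consider the coatoms of $Y$ that are covered by a coatom of $X$ preceding $c$. In a factor $O(\Pi_j)$ with $j \neq i$, these are exactly the coatoms that precede $c$. They form a low set if $c$ is early, and a high set if $c$ is late. By Lemma~\ref{restrict}, the same is true in the two new factors, if there are any. Hence the induction hypothesis gives (R1).

For (R2), let $c'$ precede $c$ and let $x \leq c,c'$. If $c'$ belongs to another factor, let $z$ have the components $c$ and $c'$ in these two factors and $\hat1$ in all others. Now let $c'$ belong to the $i$th factor.

If $\Pi_i$ is a quadrilateral, then $x=\hat0$ and $c$ is late. Since $X$ has rank at least $2$, there is another factor. Its first coatom is early, so it precedes $c$ and can be used in place of $c'$.

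If $\Pi_i$ has at least six vertices and $x \neq \hat0$, apply Lemma~\ref{exchange} to the $i$th component of $x$, and take $\hat1$ in the other factors. If $x=\hat0$, apply it instead to the matching that pairs the two sides at each even vertex. This matching comes from a forest without interior vertices, and every odd diagonal is tight in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Gradedness and the rank formula are given by Proposition~\ref{graded}, and thinness by Proposition~\ref{thin}. Proposition~\ref{shell}, with $t=1$ and $A_1=\emptyset$, gives a recursive coatom ordering of $\wh{O}_k$. By Theorem~\ref{RAO}, $\wh{O}_k$ is dual CL-shellable.
\end{proof}

\section{CL-shellability of $\wh{P}_{n,k}$} \label{CL}

We turn to Theorem~\ref{m2}. This time we order the atoms. The elements above an atom form a Bruhat interval, and we choose a reflection order in which the edges leading to earlier atoms come first. The use of reflection orders to shell a poset of cells with a minimum adjoined goes back to Williams~\cite{Williams}. Here, both the Coxeter group and the reflection order depend on the atom.

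A rank $2$ positroid $N$ on $[n]$ is given by its set of non-loops, called its \emph{support}, together with a partition of the support into at least two cyclic intervals, called its \emph{parallel classes}. The bases of $N$ are the pairs of non-loops from different classes, and $N \leq N'$ if every basis of $N$ is a basis of $N'$. We encode $N$ as a cyclic word, by listing the support in cyclic order and putting a bar between consecutive classes. Two non-loops then form a basis if and only if each of the two arcs between them contains a bar.

Put $\ell=n-k \geq 2$. We need the following result of Lam. In his notation, the number of parallel classes of $N$ is $e(N)+\ell$.

\begin{ThmX}[{\cite[Sections~3 and~4]{Lam2}}] \label{Lam}
The face poset $P_{n,k}$ of $A_{n,k,2}$ consists of the rank $2$ positroids on $[n]$ with at least $\ell$ parallel classes. It is graded of rank $2k$, and an element with $a$ non-loops and $b$ classes has rank $a+b-2\ell$.
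\end{ThmX}

The minimal elements have $\ell$ classes of size one. We call them \emph{vertices}, and identify them with the subsets $V=\{v_1<\cdots<v_\ell\}$ of $[n]$. An element of rank $1$, or \emph{edge}, has one class of size two and $\ell-1$ classes of size one, so it covers exactly two vertices. These have different sums. An edge is \emph{descending at $V$} if it covers $V$ and its other vertex has the smaller sum.

Fix a vertex $V$, and put $v_{\ell+1}=v_1$. For $i \in [\ell]$, let $G_i$ be the set of elements of $[n]$ that lie strictly between $v_i$ and $v_{i+1}$ in the cyclic order. Let $U_i$ be the universal Coxeter group whose generators are the elements of $G_i$ and one more letter $b_i$, which stands for a bar. The elements of $U_i$ are the words without two equal adjacent letters. Since reduced words are unique, the Bruhat order on $U_i$ is the subword order.

\begin{Lemma} \label{Bruhat}
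For $N \geq V$, let $w_i(N)$ be the part of the cyclic word of $N$ strictly between $v_i$ and $v_{i+1}$. Then $N \mapsto (w_1(N),\ldots,w_\ell(N))$ is an isomorphism from $[V,\hat1]$ to a Bruhat interval in $U_1 \times \cdots \times U_\ell$ with minimum $(b_1,\ldots,b_\ell)$.
\end{Lemma}

\begin{proof}
We have $N \geq V$ if and only if $V$ is contained in the support of $N$ and there is a bar between $v_i$ and $v_{i+1}$ for every $i$. Hence the words $w_i(N)$ range independently over the intervals $[b_i,\,b_iy_1b_iy_2 \cdots b_iy_gb_i]$, where $y_1,\ldots,y_g$ are the elements of $G_i$ in cyclic order.

If each $w_i(N)$ is a subword of $w_i(N')$, then every basis of $N$ is a basis of $N'$. Conversely, let $N \leq N'$. Every non-loop lies in a basis, so the support of $N$ is contained in that of $N'$. Each bar of $N$ stands between two consecutive non-loops that form a basis, so $N'$ has a bar in the same arc. These arcs are disjoint, whence each $w_i(N)$ is a subword of $w_i(N')$.
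\end{proof}

An edge above $V$ is obtained by replacing one word $b_i$ with $b_iy$ or $yb_i$, where $y \in G_i$. Its other vertex has $y$ in place of $v_{i+1}$ or $v_i$, respectively. Hence the edges that are descending at $V$ are given by
\begin{equation} \label{desc}
b_iy \ \text{ with $i<\ell$,} \qquad \text{and} \qquad b_\ell y \text{ and } yb_\ell \ \text{ with $y<v_1$.}
\end{equation}

\begin{Lemma} \label{first}
The interval $[V,\hat1]$ has a recursive atom ordering that begins with the edges descending at $V$.
\end{Lemma}

\begin{proof}
The covers $b_i \cov b_iy$ and $b_i \cov yb_i$ have the labels $y$ and $b_iyb_i$, whose roots are $\alpha_y$ and $\alpha_y+2\alpha_{b_i}$. Define a linear form $\varphi$ on the simple roots as follows. For $i<\ell$, let $\varphi(\alpha_{b_i})=1$, and let $\varphi(\alpha_y)=-1$ for $y \in G_i$. Let $\varphi(\alpha_{b_\ell})=0$. For $y \in G_\ell$, let $\varphi(\alpha_y)=-1$ if $y<v_1$, and $\varphi(\alpha_y)=1$ if $y>v_\ell$.

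By \eqref{desc}, $\varphi$ is negative on the root of an edge above $V$ exactly when the edge is descending at $V$. Choose a reflection order that begins with the roots on which $\varphi$ is negative, and apply Theorems~\ref{Dyer} and~\ref{RAO}.
\end{proof}

\begin{Lemma} \label{greedy}
For each $N \in P_{n,k}$, there is at most one vertex $V \leq N$ such that no edge descending at $V$ lies in $[V,N]$.
\end{Lemma}

\begin{proof}
Let $V$ be such a vertex. The word $w_\ell(N)$ contains a bar. If it also contained a letter $y<v_1$, then $b_\ell y$ or $yb_\ell$ would be a subword, contrary to \eqref{desc}. Hence $v_1$ is the least non-loop of $N$.

For $i<\ell$, it follows from \eqref{desc} that no element of $G_i$ occurs after a bar in $w_i(N)$. Thus $v_{i+1}$ is the least non-loop that is greater than $v_i$ and not parallel to it. These conditions determine $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m2}]
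Order the vertices by increasing sum, breaking ties arbitrarily. We check the duals of the two conditions in Definition~\ref{RCO}. The edges above $V$ that cover an earlier vertex are exactly those descending at $V$, so (R1) is Lemma~\ref{first}.

For (R2), let $V'$ precede $V$, and let $N \geq V,V'$. The earliest vertex below $N$ has the property in Lemma~\ref{greedy}, and it is different from $V$. Hence $[V,N]$ contains an edge descending at $V$, as required. By Theorem~\ref{RAO}, $\wh{P}_{n,k}$ is CL-shellable.

Every edge covers two vertices. The intervals of length $2$ that do not contain $\hat0$ are Bruhat intervals by Lemma~\ref{Bruhat}, so they have four elements \cite[Lemma~2.7.3]{BB}. Thus $\wh{P}_{n,k}$ is thin, and Theorem~\ref{CW} gives the last assertion.
\end{proof}

One may ask whether the poset of Grassmannian forests, which Moerman and Williams~\cite{MW} studied in connection with the momentum amplituhedron, is shellable too. The argument of Section~\ref{proof} does not apply to it directly. The two sides of an interior edge cannot be degenerated independently there, so Lemma~\ref{product} has no immediate counterpart.

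\end{document}
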